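\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Si}{\mathfrak S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{{\bm i}}
\newcommand{\bj}{{\bm j}}
\newcommand{\bu}{{\bm u}}
\newcommand{\uth}{{\underline\theta}}
\newcommand{\uet}{{\underline\eta}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
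\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Standard resolutions in arbitrary type]{Resolutions of standard modules over KLR algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit finite projective resolutions of the standard modules over Khovanov-Lauda-Rouquier algebras, for every symmetrizable type and every convex order. They all come from one bimodule resolution of the semicuspidal algebra, which is valid over any commutative ring. We deduce that every convex order gives a standard stratification, and we find the projective dimension of every standard module. In type $A$ we determine the terms of the minimal resolutions of the semicuspidal standard modules for all convex orders.
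\end{abstract}

\maketitle

\section{Introduction}

Let $R_\theta$ be a Khovanov-Lauda-Rouquier (KLR) algebra of arbitrary symmetrizable type, where $\theta\in Q_+$ has height $d$. Suppose for the moment that the ground ring $\k$ is a field. Given a convex order on the positive roots, the irreducible $R_\theta$-modules $L(\pi)$ are labeled by sequences $\pi=(L_1,\dots,L_t)$ of irreducible semicuspidal modules of decreasing weights \cite{TW}. The corresponding {\em standard module} is
$$\De(\pi)=\De(L_1)\circ\dots\circ\De(L_t),$$
where $\De(L)$ is the projective cover of $L$ among semicuspidal modules. For a real root $\al$ there is just one irreducible semicuspidal module $L(\al^m)$ of weight $m\al$, and its cover is denoted $\De(\al^m)$. In finite type $\pi$ is thus a Kostant partition, and the $\De(\pi)$ are the modules of \cite{Kato,BKM}.

The induction product of resolutions of the $\De(L_k)$ resolves $\De(\pi)$, so the problem is to resolve $\De(L)$. Explicit answers are known in special cases. Brundan, Kleshchev and McNamara \cite[Theorem 4.12]{BKM} treat $\De(\al)$ for a multiplicity-free root $\al$ of finite type. Buursma, Kleshchev and Steinberg \cite{BKS} treat $\De(\al^m)$ in type $A$ for the lexicographic order. Xiao and Zhao \cite{XZ} resolve certain standard modules of rank two, and Vera \cite{Vera} resolves modules which categorify the adjoint action of divided powers of a Chevalley generator. In this paper we remove all restrictions on the type, the order and the root, by resolving the semicuspidal algebra itself.

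Let $\k$ be any commutative ring, and let $f:Q\to\R$ be a linear form with $f(\theta)\le0$. For a word $\bi=i_1\cdots i_d\in I^\theta$ put
$$D(\bi):=\{p\in[1,d-1]\mid f(\al_{i_1}+\dots+\al_{i_p})>0\},\qquad
C^f_\theta:=R_\theta\big/\big(1_\bi\mid D(\bi)\neq\varnothing\big).$$
Every semicuspidal algebra is of the form $C_\theta^f$ for an {\em adapted} form $f$, which satisfies $f(\theta)=0$; see \S\ref{SSStd}. For $S\subseteq[1,d-1]$, let $R^S\subseteq R_\theta$ be the subalgebra generated by all $1_\bi$, all $y_p$, and the $\psi_p$ with $p\notin S$. Set
$$e_S:=\sum_{\bi:\ S\subseteq D(\bi)}1_\bi,\qquad B_S:=R_\theta e_S\otimes_{R^S}e_SR_\theta,\qquad B_n:=\bigoplus_{|S|=n}B_S .$$
For $S'\subseteq S$ there is a bimodule map $\partial_{S,S'}:B_S\to B_{S'}$, $a\otimes b\mapsto a\otimes b$. On the summand $B_S$ with $S=\{p_1<\dots<p_n\}$ define
\begin{equation}\label{EDiff}
\partial:=\sum_{k=1}^n(-1)^{k-1}\partial_{S,S\setminus\{p_k\}} .
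\end{equation}

\begin{MainTheorem}\label{TA}
The sequence of $(R_\theta,R_\theta)$-bimodules
$$0\longrightarrow B_{d-1}\stackrel{\partial}{\longrightarrow}\dots\stackrel{\partial}{\longrightarrow}B_1\stackrel{\partial}{\longrightarrow}B_0=R_\theta\longrightarrow C^f_\theta\longrightarrow0$$
is exact, and each $B_n$ is finitely generated projective on either side. The algebra $C_\theta^f$ is projective over $\k$, and the graded ranks of the spaces $1_\bi C_\theta^f1_\bj$ depend neither on $\k$ nor on the parameters of the KLR algebra.
\end{MainTheorem}

To pass to standard modules, we attach in \S\ref{SSComb} to each divided power word $\bj$ a set $U(\bj)$ of rearrangements $\bu$. Each $\bu$ comes with two subsets $\Des(\bu),D(\bu)\subseteq[1,d-1]$, an integer $s(\bu)$, and divided power words $\bi(\bu,S)$.

\begin{MainTheorem}\label{TB}
Fix a convex order. Let $\theta$ be a positive multiple of a positive root, and let $f$ be adapted to $\theta$.
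\begin{enumerate}
\item[(i)] Let $\k$ be a field, and $L$ an irreducible semicuspidal $R_\theta$-module with projective cover $P(L)$. Then $B_\bullet\otimes_{R_\theta}P(L)$ is a projective resolution of $\De(L)$.
\item[(ii)] Let $\theta=m\al$ with $\al$ real, and let $\bj$ be an extremal word of $L(\al^m)$. Over any $\k$, the complex $P_\bullet:=B_\bullet1_\bj$ is a projective resolution of the $\k$-form $C^f_\theta1_\bj$ of $\De(\al^m)$ (up to a degree shift), and
$$P_n\cong\bigoplus_{\bu\in U(\bj)}\ \bigoplus_{\substack{\Des(\bu)\subseteq S\subseteq D(\bu)\\|S|=n}}q^{s(\bu)}R_\theta1_{\bi(\bu,S)} .$$
\end{enumerate}
\end{MainTheorem}

Many terms of $P_\bullet$ cancel; the ones that remain are listed in Proposition~\ref{PRed}. For an irreducible semicuspidal $L$, let $c(L)$ be the largest $c$ such that some word of $L$ is a concatenation of $c$ non-empty words with proportional weights. For example, $c(L(\al^m))=m$.

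\begin{MainTheorem}\label{TC}
Let $\k$ be a field, fix a convex order, and let $\pi=(L_1,\dots,L_t)$.
\begin{enumerate}
\item[(i)] The projective cover $P(\pi)$ of $L(\pi)$ has a finite filtration with $\De(\pi)$ on top, whose other subquotients are shifts of standard modules of strictly larger type (see \S\ref{SSStd}).
\item[(ii)] $\pd_{R_\theta}\De(\pi)=d-c(L_1)-\dots-c(L_t)$.
\end{enumerate}
\end{MainTheorem}

Part (i) is known in finite type \cite{Kato,BKM}, and in symmetric affine type under assumptions on the characteristic \cite{Mc,KM}. Murata \cite{Mu} proved it in all affine types over any field, and in arbitrary type for the coarser stratifications attached to Weyl group elements. The case of a convex order in indefinite type appears to be new. In finite type the inequality `$\le$' in (ii) is in \cite[\S4]{BKM}.

Finally, let $\al=\al_1+\dots+\al_l$ be a root of type $A$. For $\la=(\la_2,\dots,\la_l)\in[0,m]^{l-1}$, put $\mu_i:=\la_i$ if $\al_i+\dots+\al_l\succ\al$, and $\mu_i:=m-\la_i$ otherwise. Define
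$$\bi^\la:=l^{(\mu_l)}\cdots2^{(\mu_2)}1^{(m)}2^{(m-\mu_2)}\cdots l^{(m-\mu_l)},\qquad \nu(\la):=\sum_{i=2}^l\la_i(m-\la_i).$$

\begin{MainTheorem}\label{TD}
Let $\k$ be a field. For every convex order in type $A$, and up to an overall degree shift, the $n$th term of the minimal projective resolution of $\De(\al^m)$ is
$$\bigoplus_{\la_2+\dots+\la_l=n}q^{n+\nu(\la)}R_{m\al}1_{\bi^\la},$$
and the displayed summands are indecomposable.
\end{MainTheorem}

For the lexicographic order, with the vertices numbered backwards, these are the terms of the resolution in \cite{BKS}, which is therefore minimal. We do not find the minimal resolutions outside type $A$. They cannot be independent of the characteristic in general, since even their lengths are not (Example~\ref{ExChar}). By Theorem~\ref{TC}(ii), truncating our resolutions does give resolutions of the least possible length.

The complex $B_\bullet$ is a subcomplex of the KLR analogue of the duality complexes of Deligne-Lusztig \cite{DL} and S.-I.~Kato \cite{SKato}. Its shape is suggested by Reineke's solution of the Harder-Narasimhan recursion \cite{Re}.

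The paper is arranged as follows. Section~\ref{SPre} collects preliminaries. In Section~\ref{SRes} we show, by cancelling terms, that the homology of $B_\bullet$ is semicuspidal, and that $1_\bj B_\bullet$ can be shortened to length $d-c$ whenever $\bj$ splits into $c$ pieces on which $f$ vanishes. In Section~\ref{SEx} we show that the same number $c$, taken maximal, bounds the Krull dimension of a semicuspidal module. These two bounds are exactly what the acyclicity lemma of Peskine and Szpiro requires. This gives Theorem~\ref{TA} for $f(\theta)=0$, and Theorem~\ref{TB}. Section~\ref{SFilt} proves Theorem~\ref{TC} and the remaining case of Theorem~\ref{TA}. Theorem~\ref{TD} is proved in Section~\ref{STypeA}.

\section{Preliminaries}\label{SPre}

\subsection{Basic notation}
We write $[r,s]:=\{t\in\Z\mid r\le t\le s\}$. Fix a symmetrizable generalized Cartan matrix $(c_{ij})_{i,j\in I}$ with $I$ finite. Let $\al_i$ be the simple roots, $Q\supset Q_+$ the root lattice and its positive cone, and $\Phi_+$ the set of positive roots. The invariant form is normalized so that $(\al_i,\al_i)\in2\Z_{>0}$. Put $q_i:=q^{(\al_i,\al_i)/2}$, and let $\qbin{n}{t}_i$ be the bar-invariant Gaussian binomial coefficient in $q_i$. We write $\ga\le\theta$ if $\theta-\ga\in Q_+$.

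The set of words of weight $\theta$ is $I^\theta$. The {\em prefix weights} of $\bi\in I^\theta$ are the sums $\al_{i_1}+\dots+\al_{i_p}$ for $0\le p\le d$. The symmetric group $\Si_d$, with simple transpositions $s_p$, acts on words by permuting places. Unless stated otherwise, modules are graded and finitely generated. The degree shift is $q$, and $\Hom$ and $\Ext$ include maps of all degrees.

\subsection{KLR algebras}\label{SSKLR}
Fix polynomials $\cQ_{ij}(u,v)=\cQ_{ji}(v,u)\in\k[u,v]$ with $\cQ_{ii}=0$. For $i\ne j$ we assume that $\cQ_{ij}$ is homogeneous of degree $-2(\al_i,\al_j)$ when $\deg u=(\al_i,\al_i)$ and $\deg v=(\al_j,\al_j)$, and that the coefficient of $u^{-c_{ij}}$ is a unit. The algebra $R=R_\theta$ of \cite{KL1,KL2,Ro} is generated by orthogonal idempotents $1_\bi$ $(\bi\in I^\theta)$ with sum $1$, commuting elements $y_1,\dots,y_d$, and elements $\psi_1,\dots,\psi_{d-1}$. The relations are
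\begin{gather*}
y_p1_\bi=1_\bi y_p,\qquad\psi_p1_\bi=1_{s_p\bi}\psi_p,\qquad\psi_p\psi_t=\psi_t\psi_p\quad(|p-t|>1),\\
(\psi_py_t-y_{s_p(t)}\psi_p)1_\bi=\delta_{i_p,i_{p+1}}(\delta_{t,p+1}-\delta_{t,p})1_\bi,\qquad\psi_p^21_\bi=\cQ_{i_pi_{p+1}}(y_p,y_{p+1})1_\bi,\\
(\psi_{p+1}\psi_p\psi_{p+1}-\psi_p\psi_{p+1}\psi_p)1_\bi=\delta_{i_p,i_{p+2}}\frac{\cQ_{i_pi_{p+1}}(y_p,y_{p+1})-\cQ_{i_pi_{p+1}}(y_{p+2},y_{p+1})}{y_p-y_{p+2}}1_\bi .
\end{gather*}
The grading is given by $\deg y_p1_\bi=(\al_{i_p},\al_{i_p})$ and $\deg\psi_p1_\bi=-(\al_{i_p},\al_{i_{p+1}})$. We call $\bi$ a {\em word of} a module $M$ if $1_\bi M\ne0$. The following facts are standard; see \cite{KL1,KL2,Ro}, and \cite[\S1]{KKK} for (R4).
\begin{enumerate}
\item[(R1)] Define $\psi_w$ using a reduced expression of $w\in\Si_d$. The elements $\psi_w1_\bi$ form a basis of $R$ as a left or right module over $\k[y]:=\k[y_1,\dots,y_d]$. Another reduced expression changes $\psi_w1_\bi$ by a $\k[y]$-combination of elements $\psi_{w'}1_\bi$ with $\ell(w')\le\ell(w)-2$.
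\item[(R2)] The subalgebra $Z:=(\bigoplus_\bi\k[y]1_\bi)^{\Si_d}$ is central. It is a polynomial algebra in $d$ variables, and $R$ is free of finite rank over it.
\item[(R3)] There is an anti-involution of $R$ fixing the generators. There is also an involution $\rev$ which reverses words and sends $y_p$ to $y_{d+1-p}$ and $\psi_p1_\bi$ to $\pm\psi_{d-p}1_{\rev\bi}$.
\item[(R4)] Put $\varphi_p1_\bi:=\psi_p1_\bi$ if $i_p\ne i_{p+1}$, and $\varphi_p1_\bi:=(\psi_py_p-y_p\psi_p)1_\bi$ otherwise. Then $\varphi_py_t=y_{s_p(t)}\varphi_p$ and $\varphi_p^21_\bi=(\cQ_{i_pi_{p+1}}(y_p,y_{p+1})+\delta_{i_p,i_{p+1}})1_\bi$.
\item[(R5)] Over a field, irreducible modules are absolutely irreducible and self-dual up to a shift. The graded characters of the self-dual ones are linearly independent over $\Z[q,q^{-1}]$.
\end{enumerate}

\subsection{Parabolic subalgebras and divided power idempotents}
For a sequence $\uth=(\theta_1,\dots,\theta_t)$ in $Q_+$ with sum $\theta$, we have the non-unital subalgebra $R_\uth:=R_{\theta_1}\otimes\dots\otimes R_{\theta_t}\subseteq R$ with identity $1_\uth$. The functors $\Ind_\uth=R1_\uth\otimes_{R_\uth}-$ and $\Res_\uth=1_\uth(-)$ are exact and preserve projectives. We write $M_1\circ\dots\circ M_t:=\Ind_\uth(M_1\boxtimes\dots\boxtimes M_t)$. By (R1), $\Ind_\uth N=\bigoplus_w\psi_w\otimes N$, where $w$ runs over the shuffles. The algebra $R^S$ is a direct product of algebras $R_\uth$, the idempotent $e_S$ is central in it, and $R$ is free over $R^S$ on either side.

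Put $1_{i^{(a)}}:=\psi_{w_0}y_2y_3^2\cdots y_a^{a-1}\in R_{a\al_i}$. For a {\em divided power word} $\bj=j_1^{(a_1)}\cdots j_r^{(a_r)}$, let $1_\bj$ be the concatenation of the idempotents $1_{j_k^{(a_k)}}$, and let $\hat\bj:=j_1^{a_1}\cdots j_r^{a_r}$. An ordinary word is a divided power word with all $a_k=1$. The module $R_{a\al_i}1_{i^{(a)}}$ is the polynomial representation of the nil-Hecke algebra. Hence the natural map
\begin{equation}\label{EDiv}
R1_\bj\longrightarrow R1_{\hat\bj}\Big/\sum_{s_p\in\Si_{a_1}\times\dots\times\Si_{a_r}}R1_{\hat\bj}\psi_p
\end{equation}
is an isomorphism, which takes $1_\bj$ to the coset of $1_{\hat\bj}$.

Let $L$ be an irreducible module over a field. We call $\bj$ an {\em extremal word} of $L$ if $\hat\bj$ is a word of $L$ and, for each $k$, no word of $L$ begins with $j_1^{a_1}\cdots j_{k-1}^{a_{k-1}}j_k^{a_k+1}$. Extremal words are found greedily. Repeated use of \cite[Lemma 3.8]{KL1} shows that $\dim1_\bj L=1$ for them.

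\subsection{Standard modules}\label{SSStd}
A {\em convex order} is a total preorder $\preceq$ on $\Phi_+$ with the following two properties. Two roots are equivalent exactly when they are proportional. For every $\al\in\Phi_+$ and every finite $X\subseteq\Phi_+$, some linear form vanishes on $\al$, is positive on the roots $\be\succ\al$ of $X$, and is negative on the roots $\be\prec\al$ of $X$. By \cite[\S1.2]{TW} this is the notion used there, and in finite type it is the usual one.

Any linear form $f$ gives a convex order $\preceq_f$: compare the vectors $(f(\be),\be)/\height\be$ lexicographically, with $\be$ written in the basis of simple roots. If $f(\be)>0\ge f(\be')$ then $\be\succ_f\be'$.

Fix a convex order and extend it along rays to $\Psi:=\Z_{>0}\Phi_+$. For $\theta\in\Psi$, let $K(\theta)$ be the real cone spanned by the roots $\be\preceq\theta$. The {\em semicuspidal algebra} $C_\theta$ is the quotient of $R_\theta$ by all $1_\bi$ such that $\bi$ has a prefix weight outside $K(\theta)$. Its modules are called {\em semicuspidal}. We need the following theorem of Tingley and Webster \cite[\S2]{TW}; see also \cite[\S2]{KKOP}.

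\begin{Theorem}\label{TTW}
Let $\k$ be a field, and consider irreducible modules up to isomorphism and shift. Let $\pi=(L_1,\dots,L_t)$ run over the sequences of irreducible semicuspidal modules with weights $\theta_1\succ\dots\succ\theta_t$ adding up to $\theta$. Then $\bar\De(\pi):=L_1\circ\dots\circ L_t$ has an irreducible head $L(\pi)$, and every irreducible $R_\theta$-module arises in this way exactly once. For a real root $\al$ and $m>0$, there is exactly one irreducible semicuspidal module $L(\al^m)$ of weight $m\al$.
\end{Theorem}

A sequence $\uth=(\theta_1\succ\dots\succ\theta_t)$ in $\Psi$ with sum $\theta$ is called a {\em type}. The weights of the $L_k$ form the type of $\pi$, of $L(\pi)$ and of $\De(\pi)$. We order the finitely many types totally: $\uet>\uth$ if at the first place $k$ where they differ, either $\eta_k\succ\theta_k$, or $\eta_k$ is proportional to $\theta_k$ and has larger height. Put $C_\uth:=C_{\theta_1}\otimes\dots\otimes C_{\theta_t}$. The next lemma is well known.

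\begin{Lemma}\label{LTypes}
Let $N$ be a $C_\uth$-module. Then $\Res_\uet\Ind_\uth N=0$ for $\uet>\uth$, and the natural map $N\to\Res_\uth\Ind_\uth N$ is an isomorphism. In particular, if $\pi$ has type $\uth$, then $\Res_\uet L(\pi)=0$ for $\uet>\uth$ and $\Res_\uth L(\pi)\cong L_1\boxtimes\dots\boxtimes L_t$.
\end{Lemma}
\begin{proof}
Suppose that $\uet\ge\uth$ and $1_\uet\psi_w\otimes N\ne0$ for a shuffle $w$. Then $\eta_1=\ga_1+\dots+\ga_t$, where $\ga_k\in K(\theta_k)$ is the weight of the part of the $k$th factor that $w$ moves into the first block. By convexity there is a form $g$ vanishing on $\theta_1$ such that $g(\ga_1)\le0$, $g(\ga_k)<0$ for all non-zero $\ga_k$ with $k>1$, and $g(\eta_1)>0$ unless $\eta_1$ is proportional to $\theta_1$. So $\eta_1=\ga_1\le\theta_1$ is proportional to $\theta_1$. As $\uet\ge\uth$, we get $\eta_1=\theta_1$, and $w$ fixes the first block. Continuing in this way gives $\uet=\uth$ and $w=1$.
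\end{proof}

A linear form $f$ is {\em adapted} to $\theta\in\Psi$ if $f(\theta)=0$ and, for all $\ga\in Q_+$ with $\ga\le\theta$,
$$f(\ga)<0\ \text{ if }\ga\in K(\theta)\setminus\R\theta,\qquad f(\ga)>0\ \text{ if }\ga\in\Psi\text{ and }\ga\succ\theta .$$
Only finitely many $\ga$ are involved, so adapted forms exist. In finite type, let $\theta$ be a multiple of $s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$, where the order increases along the reduced expression $s_{i_1}s_{i_2}\cdots$ of the longest element. Then one can take $f(\ga)$ to be the sum of the coefficients of the $\al_i$, $i\ne i_k$, in $s_{i_{k-1}}\cdots s_{i_1}\ga$.

\begin{Lemma}\label{LAdapted}
Let $f$ be adapted to $\theta$. Over a field, an irreducible module whose type $\uth$ satisfies $f(\theta_1)\le0$ is semicuspidal. Over any $\k$ we have $C_\theta=C^f_\theta$.
\end{Lemma}
\begin{proof}
If $f(\theta_1)\le0$ then $\theta_1\preceq\theta$, so $f(\theta_k)<0$ for $k>1$. As $f(\theta)=0$, this forces $t=1$.

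Clearly $C_\theta$ is a quotient of $C_\theta^f$, and the kernel is generated by idempotents $1_\bi$. Over a field, the first claim and Lemma~\ref{LTypes} show that such an idempotent kills all irreducible $C_\theta^f$-modules, so it is zero in $C_\theta^f$. For general $\k$, the graded components of $C^f_\theta1_\bi$ are then finitely generated $\k$-modules which vanish modulo every maximal ideal. So they are zero.
\end{proof}

\section{Semicuspidal resolution}\label{SRes}
In this section $\k$ is arbitrary, $\theta\ne0$ and $f(\theta)\le0$. We abbreviate $R:=R_\theta$ and $C:=C_\theta^f$.

\subsection{Combinatorics}\label{SSComb}
For $\bi\in I^\theta$ put $h_p(\bi):=f(\al_{i_1}+\dots+\al_{i_p})$. When $f(\theta)=0$, put
$$c(\bi):=|\{p\in[1,d]\mid h_p(\bi)=0\}| .$$

Let $\bj=j_1^{(a_1)}\cdots j_r^{(a_r)}$ be a divided power word of weight $\theta$. Let $U(\bj)$ be the set of rearrangements $\bu=(u_1,\dots,u_d)$ of $(1^{a_1},\dots,r^{a_r})$, and define
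\begin{gather*}
\bi(\bu):=j_{u_1}\cdots j_{u_d},\qquad D(\bu):=D(\bi(\bu)),\\
\Des(\bu):=\{p\mid u_p>u_{p+1}\},\qquad\Eq(\bu):=\{p\mid u_p=u_{p+1}\},\\
\inv(\bu):=|\{p<p'\mid u_p>u_{p'}\}|,\qquad s(\bu):=-\sum_{p<p',\ u_p>u_{p'}}(\al_{j_{u_p}},\al_{j_{u_{p'}}}).
\end{gather*}
For $S\subseteq[1,d-1]$, cut $\bu$ after each position that lies in $S$ or outside $\Eq(\bu)$, and replace each resulting piece $(k^a)$ by $j_k^{(a)}$. This gives a divided power word $\bi(\bu,S)$.

We call $\bu$ {\em balanced} if
$$\Des(\bu)\subseteq D(\bu)\subseteq\Des(\bu)\cup\Eq(\bu).$$
A {\em run} of $\bu$ is a maximal constant segment $(k^a)$, and its color is $j_k$. For balanced $\bu$ put
$$m_\bu(q):=\prod_{\text{runs}}q_i^{-ta}\qbin{a-1}{t}_i,$$
where $a$ is the length of the run, $i$ is its color, and $t$ is the number of its first $a-1$ positions which lie in $D(\bu)$.

\begin{Lemma}\label{LComb}
Let $\bj$ be an ordinary word, and let $\bu\in U(\bj)$ be balanced. Then $D(\bj)=\varnothing$. If $f(\theta)=0$, then moreover $|D(\bu)|\le d-c(\bj)$.
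\end{Lemma}
\begin{proof}
Here $\bu$ is a permutation. Write $h_p:=h_p(\bi(\bu))$. For $p<d$ we have $h_p>0$ if $u_p>u_{p+1}$, and $h_p\le0$ otherwise. For $k\in[1,d-1]$, summation by parts gives
\begin{equation}\label{EParts}
h_k(\bj)=\sum_{u_p\le k}(h_p-h_{p-1})=\sum_{u_p\le k<u_{p+1}}h_p\ -\sum_{u_{p+1}\le k<u_p}h_p\ +\ \epsilon f(\theta),
\end{equation}
where $\epsilon=1$ if $u_d\le k$ and $\epsilon=0$ otherwise. Every contribution on the right is non-positive, so $h_k(\bj)\le0$.

If $h_k(\bj)=0$, then the second sum on the right is empty. This means that $\{u_1,\dots,u_k\}=[1,k]$, so $k\notin\Des(\bu)=D(\bu)$. When $f(\theta)=0$ there are $c(\bj)-1$ such $k$ in $[1,d-1]$.
\end{proof}

\subsection{The complexes $B_\bullet$ and $B_\bullet1_\bj$}
The maps $\partial_{S,S'}$ compose in the obvious way, so (\ref{EDiff}) satisfies $\partial^2=0$. The image of $B_1$ in $B_0=R$ is $\sum_pRe_{\{p\}}R$, whence $H_0(B_\bullet)=C$. Since $R$ is free over $R^S$, each $B_S$ is finitely generated projective on either side. The anti-involution in (R3) gives an automorphism of $B_\bullet$ which exchanges the two sides. The two actions of $Z$ on $B_\bullet$ agree, since $Z\subseteq R^S$.

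Fix a divided power word $\bj$, and put $M:=R1_\bj$. For $\bu\in U(\bj)$, let $x$ be the shortest permutation taking $(1^{a_1},\dots,r^{a_r})$ to $\bu$, and set $v_\bu:=\psi_x1_\bj\in1_{\bi(\bu)}M$. Then $\ell(x)=\inv(\bu)$ and $\deg v_\bu=s(\bu)$. By (R1) and (\ref{EDiv}), the $v_\bu$ form a $\k[y]$-basis of $M$. Put
$$M_S^\ell:=\sum_{\inv(\bu)\le\ell}R^Sv_\bu .$$
We use the Mackey theorem \cite[Proposition 2.18]{KL1} in the following form.

\begin{Lemma}\label{LMackey}
If $\Des(\bu)\not\subseteq S$ then $v_\bu\in M_S^{\inv(\bu)-1}$. There is an isomorphism
$$\bigoplus_{\inv(\bu)=\ell,\ \Des(\bu)\subseteq S}q^{s(\bu)}\Big(R^S1_{\bi(\bu)}\Big/\sum_{p\in\Eq(\bu)\setminus S}R^S1_{\bi(\bu)}\psi_p\Big)\stackrel{\sim}{\longrightarrow}M^\ell_S/M_S^{\ell-1}$$
which sends the generator of the $\bu$th summand to the coset of $v_\bu$.
\end{Lemma}
\begin{proof}
Work modulo the $\k[y]$-span of the $v_{\bu'}$ with $\inv(\bu')<\inv(\bu)$. By (R1) and (\ref{EDiv}), we have $\psi_pv_\bu\equiv v_{s_p\bu}$ if $u_p<u_{p+1}$, and $\psi_pv_\bu\equiv0$ if $u_p=u_{p+1}$. This gives the first claim, and shows that the map is well defined and surjective.

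Cut $[1,d]$ into blocks after the positions in $S$. The $\bu$th summand has a $\k[y]$-basis $\{\psi_z\}$, where $z$ runs over the shortest permutations that produce the distinct rearrangements of $\bu$ within the blocks. We have $\psi_zv_\bu=v_{z\bu}+(\text{terms with fewer inversions})$. Every element of $U(\bj)$ equals $z\bu$ for a unique such pair, as one sees by sorting the blocks. So the elements $\psi_zv_\bu$ form a $\k[y]$-basis of $M$, and injectivity follows.
\end{proof}

\begin{Proposition}\label{PTerms}
The maps $a\mapsto a\otimes v_\bu$ give an isomorphism
$$\bigoplus_{\bu:\ \Des(\bu)\subseteq S\subseteq D(\bu)}q^{s(\bu)}R1_{\bi(\bu,S)}\stackrel{\sim}{\longrightarrow}B_S1_\bj .$$
\end{Proposition}
\begin{proof}
Filter $B_S1_\bj=R\otimes_{R^S}e_SM$ by the submodules $R\otimes_{R^S}e_SM_S^\ell$, and filter the left hand side by $\inv(\bu)$. The idempotent $e_S$ keeps the $\bu$th summand in Lemma~\ref{LMackey} if $S\subseteq D(\bu)$, and kills it otherwise. By (\ref{EDiv}), the map is an isomorphism on the associated graded modules.
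\end{proof}

\subsection{The reduced complex}
We will use the following standard {\em elimination principle}. Suppose a bounded complex of projectives has a finite filtration whose subquotients are complexes of projectives, homotopy equivalent to bounded complexes of projectives $Y^\ell_\bullet$. Then it is homotopy equivalent to a complex with terms $\bigoplus_\ell Y_n^\ell$. Indeed, it is an iterated mapping cone, and in a cone each of the two complexes may be replaced by an equivalent one.

\begin{Proposition}\label{PRed}
The complex $B_\bullet1_\bj$ is homotopy equivalent to a complex $\bar P_\bullet(\bj)$ with
$$\bar P_n(\bj)=\bigoplus_{\bu\ \mathrm{balanced},\ |D(\bu)|=n}q^{s(\bu)}m_\bu(q)\,R1_{\bi(\bu,\varnothing)} .$$
\end{Proposition}
\begin{proof}
The filtrations in the previous proof are preserved by $\partial$. By Lemma~\ref{LMackey}, the associated graded complex is $\bigoplus_\bu q^{s(\bu)}K_\bullet(\bu)$, where
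$$K_n(\bu)=\bigoplus_{\Des(\bu)\subseteq S\subseteq D(\bu),\ |S|=n}\Big(R1_{\bi(\bu)}\Big/\sum_{p\in\Eq(\bu)\setminus S}R1_{\bi(\bu)}\psi_p\Big),$$
and the differential is the alternating sum of the quotient maps.

Fix $\bu$. Let $W$ be the group generated by the $s_p$ with $p\in\Eq(\bu)$, and let $N$ be the nil-Coxeter algebra spanned by the $\psi_w1_{\bi(\bu)}$, $w\in W$. By (R1), $R1_{\bi(\bu)}$ is a free right $N$-module. We have $K_\bullet(\bu)=R1_{\bi(\bu)}\otimes_NK^0_\bullet$, where the $S$-component of $K^0_\bullet$ is $N/\sum_{p\in\Eq(\bu)\setminus S}N\psi_p$. This component has $\k$-basis $\{\psi_w\mid\Des(w)\subseteq S\}$, where $\Des(w):=\{p\mid w(p)>w(p+1)\}$.

So, over $\k$, the complex $K_\bullet^0$ is a direct sum over $w\in W$. The $w$th summand has a basis labeled by the sets $S$ with
$$\Des(\bu)\cup\Des(w)\subseteq S\subseteq D(\bu),$$
and it carries the simplicial differential. It is acyclic unless there is exactly one such $S$. Hence the homology of $K^0_\bullet$ lies in degree $|D(\bu)|$ and has basis
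$$\{\psi_w\mid\Des(\bu)\cup\Des(w)=D(\bu)\}.$$
This set is empty unless $\bu$ is balanced.

Filtering this homology by $\ell(w)$ gives subquotients on which all $\psi_p$ act as zero. By (\ref{EDiv}), the homology of $K_\bullet(\bu)$ is therefore filtered by the projective modules $q^{\deg\psi_w}R1_{\bi(\bu,\varnothing)}$, one for each $w$ as above. So it is their direct sum, and $K_\bullet(\bu)$ is homotopy equivalent to it.

It remains to count the elements $w$. Along a run the function $p\mapsto h_p(\bi(\bu))$ is monotone. So the $t$ prescribed descents form an initial or a final segment of the first $a-1$ positions of the run. The permutations of $a$ letters with such a descent set satisfy $\sum_wq_i^{-2\ell(w)}=q_i^{-ta}\qbin{a-1}{t}_i$. Now apply the elimination principle.
\end{proof}

Combining this with Lemma~\ref{LComb} and the left-right symmetry of $B_\bullet$ gives:

\begin{Corollary}\label{CKey}
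Let $\bj$ be an ordinary word.
\begin{enumerate}
\item[(i)] If $D(\bj)\ne\varnothing$, then $B_\bullet1_\bj$ and $1_\bj B_\bullet$ are contractible complexes of left and right $R$-modules, respectively.
\item[(ii)] If $f(\theta)=0$, they are homotopy equivalent to complexes of finitely generated projective modules lying in degrees $[0,d-c(\bj)]$.
\end{enumerate}
\end{Corollary}

\begin{Example}
Take type $D_4$ with central vertex $0$, and $\theta=2\al_0+\al_1+\al_2+\al_3$. Let $f(\al_0)=-3$ and $f(\al_1)=f(\al_2)=f(\al_3)=2$, and take $\bj=0^{(2)}123$. With $\{i,j,k\}=\{1,2,3\}$, the summands of $\bar P_n(\bj)$ are shifts of the modules $R1_\bi$ for the following $\bi$:
$$\begin{array}{ll}
n=0:&0^{(2)}123;\\
n=1:&i0^{(2)}jk\ (j<k),\quad0ij0k\ (i<j);\\
n=2:&0i3k0,\quad i0j0k;\\
n=3:&i0jk0\ (j>k),\quad ij0^{(2)}k\ (i>j);\\
n=4:&3210^{(2)}.
\end{array}$$
By Theorem~\ref{TB}, this is a resolution of $\De(\theta)$ for the order $\preceq_f$.
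\end{Example}

\section{Verification that $B_\bullet$ is a resolution}\label{SEx}

\subsection{Reduction to a field}
\begin{Lemma}\label{LField}
Fix $\theta$ and $f$. If $H_n(B_\bullet)=0$ for all $n>0$ whenever $\k$ is a field, then Theorem~\ref{TA} holds for $\theta$ and $f$.
\end{Lemma}
\begin{proof}
By Proposition~\ref{PTerms}, each graded component of $1_\bi B_\bullet1_\bj$ is a bounded complex of free $\k$-modules of finite rank, and it is compatible with base change. A map of finitely generated projective $\k$-modules which is injective modulo every maximal ideal is split injective. Working down from the top term, we see that $B_\bullet\to C\to0$ is split exact over $\k$. So $C$ is projective over $\k$. The graded rank of $1_\bi C1_\bj$ is the alternating sum of the graded ranks of the $1_\bi B_n1_\bj$, which are given by Proposition~\ref{PTerms} and (R1).
\end{proof}

\subsection{Supports of semicuspidal modules}
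Let $\k$ be a field. We write $\dim_Z$ for the dimension of the support of a $Z$-module.

\begin{Lemma}\label{LSupp}
Let $f(\theta)=0$, and let $M$ be a $C$-module all of whose words $\bi$ satisfy $c(\bi)\le c$. Then $\dim_ZM\le c$.
\end{Lemma}
\begin{proof}
Let $\mathfrak p$ be a prime in the support of $M$, and let $E$ be an algebraic closure of its residue field. Then $V:=M\otimes_ZE$ is a non-zero finite dimensional (ungraded) module over $C\otimes_\k E$, and its words are words of $M$. Choose a common eigenvector $v\in1_\bi V$ of $y_1,\dots,y_d$, with eigenvalues $b_1,\dots,b_d\in E$.

Call two positions $p,p'$ equivalent if $\k(b_p)$ and $\k(b_{p'})$ have the same algebraic closure in $E$. Let $c'$ be the number of classes. Since $Z/\mathfrak p$ embeds into $\k[b_1,\dots,b_d]$, we have $\dim Z/\mathfrak p\le c'$.

For $i\ne j$, the polynomial $\cQ_{ij}$ is monic in each variable up to a unit. So if $\cQ_{ij}(b,b')=0$, then $b$ is algebraic over $\k(b')$ and $b'$ is algebraic over $\k(b)$. Hence, if $p$ and $p+1$ are inequivalent, then $\varphi_p^2v\ne0$ by (R4). In this case $\varphi_pv$ is a non-zero eigenvector for which the letters and the eigenvalues in positions $p$ and $p+1$ are interchanged.

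By such interchanges we can make the classes contiguous, and we can put them in any order. Each class can be put first, so its weight $\ga$ satisfies $f(\ga)\le0$. These weights add up to $\theta$, so $f$ vanishes on each of them. Thus $M$ has a word $\bi'$ with $c(\bi')\ge c'$, and $c'\le c$.
\end{proof}

\begin{Lemma}\label{LAcyclic}
Let $F_\bullet$ be a complex of finitely generated projective $Z$-modules lying in degrees $[0,d-c]$. If $\dim_ZH_n(F_\bullet)\le c$ for all $n>0$, then $H_n(F_\bullet)=0$ for all $n>0$.
\end{Lemma}
\begin{proof}
The acyclicity lemma \cite[Lemme 1.8]{PS} says the following. Let $0\to F_s\to\dots\to F_0$ be a complex of finitely generated modules over a Noetherian local ring. Suppose that for each $n>0$ the module $F_n$ has depth at least $n$, and $H_n$ is zero or has depth zero. Then $H_n=0$ for all $n>0$.

If our claim fails, localize at a minimal prime $\mathfrak p$ of the support of $\bigoplus_{n>0}H_n(F_\bullet)$. The ring $Z_{\mathfrak p}$ is regular of dimension at least $d-c$. The localized homology in positive degrees is non-zero and has finite length. This contradicts the acyclicity lemma.
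\end{proof}

\subsection{Proof of Theorem~\ref{TA} for $f(\theta)=0$}
By Lemma~\ref{LField}, we may assume that $\k$ is a field. Suppose that $H:=\bigoplus_{n>0}H_n(B_\bullet)$ is non-zero. By Corollary~\ref{CKey}(i), $H$ is a left $C$-module. Choose a word $\bj$ of $H$ with $c:=c(\bj)$ maximal. Then $\dim_ZH\le c$ by Lemma~\ref{LSupp}.

By Corollary~\ref{CKey}(ii) and (R2), $1_\bj B_\bullet$ is homotopy equivalent to a complex of finitely generated projective $Z$-modules lying in degrees $[0,d-c]$. Its homology in positive degrees is $1_\bj H$, which is non-zero and has dimension at most $c$. This contradicts Lemma~\ref{LAcyclic}.\qed

\subsection{Proof of Theorem~\ref{TB}}
We have $C=C_\theta$ by Lemma~\ref{LAdapted}. So for any projective $R$-module $P$, the complex $B_\bullet\otimes_RP$ is a projective resolution of $C_\theta\otimes_RP$. Taking $P=P(L)$ gives (i).

In (ii), the words of $L(\al^m)$ are those $\bi$ for which $1_\bi C\ne0$. By Theorem~\ref{TA} they do not depend on the field, so the same $\bj$ is extremal over every field. The module $C1_\bj$ is projective over $\k$, and its formation commutes with base change. Over a field it is a projective $C$-module with $\dim\Hom(C1_\bj,L(\al^m))=\dim1_\bj L(\al^m)=1$. Since $L(\al^m)$ is the only irreducible $C$-module, $C1_\bj$ is $\De(\al^m)$ up to a shift. The terms of $P_\bullet$ are given by Proposition~\ref{PTerms}.\qed

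\medskip
In the situation of \cite{BKS}, the module $C1_\bj$ is the integral standard module used there. Indeed, that module is semicuspidal and is generated by a vector fixed by $1_\bj$, where $\bj=a^{(m)}(a+1)^{(m)}\cdots(b+1)^{(m)}$. So it is a quotient of $C1_\bj$, and the two have the same graded rank up to a shift.

\section{Standard filtrations and projective dimension}\label{SFilt}
In this section $\k$ is a field.

\subsection{Proof of Theorem~\ref{TC}(i)}
For a type $\uet$, let $B_\uet$ be the outer tensor product of the resolutions of the algebras $C_{\eta_k}$ given by adapted forms. It resolves $C_\uet$ by $R_\uet$-bimodules which are projective on either side. For a bounded complex $M$ of $R$-modules put
$$F_\uet(M):=B_\uet\otimes_{R_\uet}\Res_\uet M .$$
This exact functor has the following two properties.
\begin{enumerate}
\item[(a)] If the homology of $\Res_\uet M$ consists of $C_\uet$-modules, then $\Res_\uet M\to F_\uet(M)$ is a quasi-isomorphism. This holds because the terms of $B_\uet$ in positive degrees annihilate $C_\uet$-modules under the tensor product.
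\item[(b)] If $\uet<\uth$, then $F_\uet(\Ind_\uth N)$ is acyclic for every $N$. Indeed, $B_\uet\otimes_{R_\uet}1_\uet R1_\uth$ is a bounded complex of projective right $R_\uth$-modules. Its homology is $C_\uet\otimes_{R_\uet}1_\uet R1_\uth$, which vanishes by Lemma~\ref{LTypes} for right modules. So this complex is contractible.
\end{enumerate}

\begin{Lemma}\label{LFilt}
Suppose that every $F_\uet(M)$ has homology only in degree $0$. Then so does $M$, and $H_0(M)$ has a filtration with subquotients $\Ind_\uet H_0(F_\uet(M))$, in which the types decrease from bottom to top.
\end{Lemma}
\begin{proof}
There is nothing to prove if $M$ is acyclic. Otherwise we use induction on the largest type $\uth$ for which $N:=\Res_\uth M$ is not acyclic. By Lemma~\ref{LTypes}, all irreducible subquotients of $H_*(M)$ have type at most $\uth$, and so $H_*(N)$ is a $C_\uth$-module. By (a), $N$ has homology only in degree $0$, where it is $H_0(F_\uth(M))$.

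Let $M'$ be the cone of the counit $\Ind_\uth N\to M$. By Lemma~\ref{LTypes}, $\Res_\uet M'$ is acyclic for $\uet\ge\uth$. By (b), $F_\uet(M')$ is quasi-isomorphic to $F_\uet(M)$ for $\uet<\uth$. So the inductive hypothesis applies to $M'$. The long exact homology sequence now shows that $M$ has homology only in degree $0$, and that
$$0\to\Ind_\uth H_0(N)\to H_0(M)\to H_0(M')\to0$$
is exact.
\end{proof}

Apply this to $M=P(\pi)$. As $\Res_\uet P(\pi)$ is projective, $F_\uet(P(\pi))$ resolves the projective $C_\uet$-module $C_\uet\otimes_{R_\uet}\Res_\uet P(\pi)$. So $P(\pi)$ is filtered by shifts of standard modules. For $\rho=(L_1',\dots,L'_s)$ of type $\uet$, the number of shifts of $\De(\rho)$ that occur is
$$\dim\Hom_{R_\uet}(\Res_\uet P(\pi),L'_1\boxtimes\dots\boxtimes L_s').$$
By adjunction and (R5), this is the total multiplicity of $L(\pi)$ in the dual of $\bar\De(\rho)$, and hence in $\bar\De(\rho)$. By Lemma~\ref{LTypes} it equals $1$ for $\rho=\pi$. For other $\rho$ it vanishes unless $\rho$ has strictly larger type than $\pi$.\qed

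\subsection{Proof of Theorem~\ref{TA} for $f(\theta)<0$}
By Lemma~\ref{LField} we may work over a field. Use the convex order $\preceq_f$. By Theorem~\ref{TC}(i), $R$ is filtered by shifts of standard modules. Since the $B_n$ are projective right modules, it suffices to show that $B_\bullet\otimes_R\De(\pi)$ has no homology in positive degrees.

Let $\uth$ be the type of $\pi$. If $f(\theta_1)>0$, then $B_\bullet1_\uth$ is acyclic by Corollary~\ref{CKey}(i). It is therefore contractible as a complex of right $R_\uth$-modules, and $B_\bullet\otimes_R\De(\pi)$ is acyclic. If $f(\theta_1)\le0$, then $f\le0$ on every cone $K(\theta_k)$, and hence on all prefix weights of words of $\De(\pi)$. In this case $B_n\otimes_R\De(\pi)=0$ for $n>0$.\qed

\subsection{Proof of Theorem~\ref{TC}(ii)}
Let $f(\theta)=0$. For an irreducible $C_\theta^f$-module $L$, let $\De(L)$ be its projective cover over $C_\theta^f$, and let $c(L)$ be the maximum of $c(\bj)$ over the words $\bj$ of $L$. For adapted $f$ this agrees with the notation of the Introduction.

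\begin{Proposition}\label{PPd}
We have $\pd_R\De(L)=d-c(L)$.
\end{Proposition}
\begin{proof}
Put $c:=c(L)$ and choose a word $\bj$ of $L$ with $c(\bj)=c$. A shift of $\De(L)$ is a direct summand of $C1_\bj$. So $\pd\De(L)\le d-c$ by Theorem~\ref{TA} and Corollary~\ref{CKey}(ii).

For the opposite inequality, suppose first that $c=1$. Let $X$ be the twist of $L$ by $\rev$. Every word $\bi$ of $X$ has $D(\bi)=[1,d-1]$. For any ordinary word $\bj'$, the only summand of $\bar P_\bullet(\bj')$ that can map non-trivially to $X$ is thus the one with $\bu=(d,\dots,1)$. This summand is present when $\bj'$ is a word of $L$, and $s(\bu)$ does not depend on $\bj'$. Hence
$$\Ext^{d-1}_R(C1_{\bj'},X)\cong q^{-s(\bu)}1_{\rev\bj'}X=q^{-s(\bu)}1_{\bj'}L$$
for all $\bj'$. So the left $C$-module $\Ext_R^{d-1}(C,X)$ has the character of a shift of $L$, and by (R5) it is a shift of $L$. If $e\in C$ is an idempotent with $Ce\cong\De(L)$ up to a shift, then $\Ext^{d-1}_R(Ce,X)=e\Ext^{d-1}_R(C,X)\ne0$.

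For general $c$, cut $\bj$ at the zeros of $h_p(\bj)$ into words of weights $\uet=(\eta_1,\dots,\eta_c)$. Put $C':=C^f_{\eta_1}\otimes\dots\otimes C^f_{\eta_c}$. We claim that the two quotients $1_\uet C$ and $C'\otimes_{R_\uet}1_\uet R$ of $1_\uet R$ coincide. The first is a left $C'$-module because $f(\eta_k)=0$ for all $k$. The second is a right $C$-module because its words are shuffles of words on whose prefix weights $f$ is non-positive. This proves the claim, and shows that $\Res_\uet\De(L)$ is a projective $C'$-module.

Now $\Res_\uet\De(L)$ maps onto $\Res_\uet L\ne0$. Let $L'_1\boxtimes\dots\boxtimes L_c'$ be an irreducible quotient of $\Res_\uet L$. Then $\De(L'_1)\boxtimes\dots\boxtimes\De(L'_c)$ is a direct summand of $\Res_\uet\De(L)$, and $c(L_k')=1$ for all $k$ by the maximality of $c$. By the K\"unneth formula and the case $c=1$, this summand has projective dimension $\sum_k(\height\eta_k-1)=d-c$. Restriction does not increase projective dimension, so $\pd\De(L)\ge d-c$.
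\end{proof}

Let $\pi$ have type $\uth$, and put $N:=\De(L_1)\boxtimes\dots\boxtimes\De(L_t)$. Then $\De(\pi)=\Ind_\uth N$, and $N\cong\Res_\uth\De(\pi)$ by Lemma~\ref{LTypes}. So $\pd\De(\pi)=\pd N=\sum_k\pd\De(L_k)$, and Theorem~\ref{TC}(ii) follows.\qed

\begin{Example}\label{ExChar}
Take type $A_1^{(1)}$ with $\cQ_{01}=(u-v)^2$. Let $\theta=2\al_0+2\al_1$, $f(\al_0)=-1$ and $f(\al_1)=1$. The only possible words of $C$ are $0011$ and $0101$, and $C\ne0$. An irreducible module with $c(L)=1$ has the single word $0011$, so $\psi_2$ acts on it as zero. It must then be the tensor product of the irreducible modules over $R_{2\al_0}$ and $R_{2\al_1}$.

On this tensor product $(y_2-y_3)^2=-2y_2y_3$, and $y_2y_3\ne0$. The relation for $\psi_2^2$ is the only obstruction to setting $\psi_2=0$. So such an $L$ exists exactly in characteristic $2$. By Proposition~\ref{PPd}, the largest projective dimension of a semicuspidal standard module of weight $\theta$ is $3$ in characteristic $2$, and is $2$ otherwise.
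\end{Example}

\section{Minimal resolutions in type $A$}\label{STypeA}
Let $\k$ be a field, $\al=\al_1+\dots+\al_l$ a root of type $A$, and $\theta=m\al$. We normalize the parameters as usual, so that $\cQ_{ij}=1$ for $|i-j|>1$. Fix a convex order and a form $f$ adapted to $\theta$.

\subsection{Semicuspidal words}
For $i\in[2,l]$, let $\eps_i=\pm1$ be the sign of $f_i:=f(\al_i+\dots+\al_l)$. So $\eps_i=1$ exactly when $\al_i+\dots+\al_l\succ\al$. Every sequence of signs occurs for some order $\preceq_g$. We have
\begin{equation}\label{ETypeA}
f\Big(\sum_in_i\al_i\Big)=\sum_{i=2}^lf_i\,(n_i-n_{i-1}).
\end{equation}
Call a word {\em $i$-ordered} if all its prefix weights $\sum_jn_j\al_j$ satisfy $\eps_i(n_i-n_{i-1})\le0$. Call it {\em ordered} if it is $i$-ordered for all $i\in[2,l]$.

\begin{Lemma}\label{LOrdered}
\begin{enumerate}
\item[(i)] An $R_\theta$-module is semicuspidal if and only if all its words are ordered. Moreover, $C1_{\bi^0}\ne0$.
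\item[(ii)] Let $l>1$ and $\eps_l=1$. Suppose that all words of a module $M$ are $i$-ordered for $i<l$, and that none begins with $l$. Then $M$ is semicuspidal.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The `if' part follows from (\ref{ETypeA}). The ordered words of weight $\al$ form a basis of an $R_\al$-module $V$, a homogeneous module in the sense of \cite{KR}. On $V$ the $y_p$ act as zero, and $\psi_p$ interchanges the letters $i_p,i_{p+1}$ if $|i_p-i_{p+1}|>1$ and acts as zero otherwise. All words of $V^{\circ m}$ are ordered, and $\hat\bi^0$ is one of them. So $V^{\circ m}$ is semicuspidal and $C1_{\bi^0}\ne0$. The only irreducible semicuspidal module is a composition factor of $V^{\circ m}$, which gives the `only if' part.

(ii) Let $\uth$ be the type of an irreducible subquotient of $M$. Then $\theta_1$ is a prefix weight of a word of $M$, and it is a multiple of a root other than $\al_l$. So all the terms of (\ref{ETypeA}) are non-positive on $\theta_1$. Now use Lemma~\ref{LAdapted}.
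\end{proof}

\subsection{Construction of the resolution}
The inductive step below is of the same kind as the resolutions in \cite{BKS,Vera}.

\begin{Proposition}\label{PTypeA}
The module $C1_{\bi^0}$ has a projective resolution with the terms listed in Theorem~\ref{TD}.
\end{Proposition}
\begin{proof}
We use induction on $l$, the case $l=1$ being trivial. By Lemma~\ref{LOrdered}(i), the statement depends only on the signs $\eps_i$. Twisting by $\rev$ changes all of them, so we may assume that $\eps_l=1$. Put $\al':=\al-\al_l$. Let $P_\bullet'\to\De'$ be the resolution given by the inductive hypothesis for $m\al'$ and the signs $\eps_2,\dots,\eps_{l-1}$.

Let $g(\al_l):=1$ and $g(\al_i):=-m$ for $i<l$. Then $g(\theta)\le0$, and $g$ is positive on a prefix of a word of weight $\theta$ exactly when that prefix is a non-empty power of $l$. Let $B^g_\bullet$ be the complex of Theorem~\ref{TA} for $g$. Put $T:=R_{m\al_l}1_{l^{(m)}}$, and let $X_\bullet$ be the total complex of $B_\bullet^g\otimes_R(P'_\bullet\circ T)$.

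Let $\bi'$ be a divided power word of weight $m\al'$. For the word $\bi'l^{(m)}$ and the form $g$, there is one balanced $\bu$ for each $k\in[0,m]$. It is obtained by moving $k$ of the letters $l$ to the front. It has
$$|D(\bu)|=k,\qquad s(\bu)=mk,\qquad m_\bu(q)=q^{-k(k-1)},\qquad\bi(\bu,\varnothing)=l^{(k)}\bi'l^{(m-k)} .$$
Note that $mk-k(k-1)=k+k(m-k)$. By Proposition~\ref{PRed} and the elimination principle, $X_\bullet$ is homotopy equivalent to a complex with the required terms. This complex has length $m(l-1)=d-m$.

The homology of $X_\bullet$ is that of $B^g_\bullet\otimes_R(\De'\circ T)$. Deleting the letters $l$ from a word of a term of the latter complex gives a word of $\De'$. So these words are $i$-ordered for $i<l$. By Corollary~\ref{CKey}(i), no word of the homology begins with $l$. By Lemma~\ref{LOrdered}(ii), the homology is semicuspidal. As $f$ is adapted, its words satisfy $c(\bi)\le m$. Now Lemmas~\ref{LSupp} and~\ref{LAcyclic} show that $H_n(X_\bullet)=0$ for $n>0$.

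Finally, $H_0(X_\bullet)=C_\theta^g\otimes_R(\De'\circ T)$ is a semicuspidal quotient of $R1_{\bi^0}$, and so it is a quotient of $C1_{\bi^0}$. Conversely, by Lemma~\ref{LOrdered}(i), the module $\Res_{m\al',m\al_l}C1_{\bi^0}$ is semicuspidal in the first factor, and no word of $C1_{\bi^0}$ begins with $l$. So the surjection $R1_{\bi^0}\to C1_{\bi^0}$ factors through $H_0(X_\bullet)$.
\end{proof}

\subsection{Proof of Theorem~\ref{TD}}
Put $P_\la:=q^{\nu(\la)}R1_{\bi^\la}$. We claim that $\Hom(P_\kappa,P_\la)$ lies in non-negative degrees, and that its degree zero part is $\k$ if $\kappa=\la$ and is zero otherwise.

We compute $1_{\bi^\kappa}R1_{\bi^\la}$ using Lemma~\ref{LMackey}, with $S$ the set of boundaries between the divided powers in $\bi^\kappa$. Each color $i\ge2$ occupies a left block and a right block in both words. A contributing $\bu$ amounts to a choice, for each $i\ge2$, of the numbers $a,x,z,b$ of strands of color $i$ that go left-to-left, left-to-right, right-to-left and right-to-right, respectively, from $\bi^\la$ to $\bi^\kappa$. Here $a+x+z+b=m$.

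In $s(\bu)$, the crossings of color $i$ with color $i-1$ contribute $m(x+z)$, and the crossings of color $i$ with itself contribute $-2xz$. In the nil-Hecke algebra, the lowest degree part of $1_{i^{(n+n')}}R_{(n+n')\al_i}1_{i^{(n)}i^{(n')}}$ is one-dimensional and has degree $-2nn'$. So the two blocks of color $i$ contribute a further $-2az-2xb$ to the lowest degree. The total for the color $i$ is
$$m(x+z)-2xz-2az-2xb=x^2+z^2+(x-z)(a-b).$$
On the other hand,
$$\la_i(m-\la_i)-\kappa_i(m-\kappa_i)=(a+x)(z+b)-(a+z)(x+b)=(x-z)(b-a).$$
So the lowest degree part of the contribution of $\bu$ to $\Hom(P_\kappa,P_\la)$ is one-dimensional, and its degree is the sum of the numbers $x^2+z^2$ over all colors $i\ge2$. This sum vanishes only if $\kappa=\la$ and no strand changes sides. The claim follows.

By the claim, the $P_\la$ are indecomposable and pairwise non-isomorphic, even up to a shift. Each of them occurs just once in the resolution of Proposition~\ref{PTypeA}. So that resolution has no non-zero contractible direct summand, and it is minimal. Finally, $C1_{\bi^0}$ is a non-zero projective $C$-module and is a quotient of the indecomposable projective module $P_0$. Hence it is $\De(\al^m)$ up to a shift.\qed

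\end{document}
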